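\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\newtheorem{CorollaryX}[TheoremX]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CS}{\mathcal S}
\newcommand{\CA}{\mathcal A}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title[Equivariant Torsion and Reeb Pseudo-Rotations]{Equivariant Torsion and Dynamical Convexity of Reeb Pseudo-Rotations}
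\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A non-degenerate Reeb flow with finitely many prime closed orbits on a star-shaped hypersurface in $\R^{2n}$ is conjectured to be dynamically convex and to have exactly $n$ such orbits. We prove that the flow is dynamically convex unless it has two closed orbits of opposite parity, with indices on different sides of $n-3/2$, which are ordered one way by the index and the other way by the mean index. In $\R^6$ this gives the three-or-infinity dichotomy, with no assumption on the indices, for all non-degenerate flows that avoid two explicit types of Floquet spectra. The main new tool is an inequality between the ranks of the differential in the $S^1$-equivariant Morse complex, obtained from its $p$-torsion for a large prime $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
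The subject of this paper is the number of prime closed orbits of the Reeb flow on the boundary of a smooth star-shaped domain $W\subset\R^{2n}$, $n\geq 2$. The $n$-or-$\infty$ conjecture predicts that this number is either $n$ or infinite. The lower bound is the multiplicity conjecture, which goes back to \cite{Ek}. The upper bound is the Reeb version of the Hofer--Zehnder conjecture; see \cite{Gu,CGG1}. Both are theorems for $n=2$, \cite{CGHHL}, and both are open for $n\geq3$, even for non-degenerate flows.

A flow with finitely many prime closed orbits is called a \emph{pseudo-rotation}. Apart from the lacunary case treated in \cite{Gu}, the known upper bounds for $n\geq 3$ rest on dynamical convexity, the requirement that all Conley--Zehnder indices be at least $n+1$. \c{C}ineli, Ginzburg and G\"urel showed in \cite{CGG1,CGG3} that a non-degenerate dynamically convex pseudo-rotation has between $n$ and $\max\{n,2n-3\}$ prime closed orbits. In \cite{CGG2} they conjectured that the convexity hypothesis is redundant: \emph{every non-degenerate pseudo-rotation is dynamically convex}. They also took a first step, by ruling out orbits of negative mean index.

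We prove this conjecture for every flow on which the mean index respects the order of the indices at one place, between $n-2$ and $n-1$. This is Theorem \ref{thm:main}. The hypothesis allows orbits of low or negative index, hyperbolic orbits and arbitrarily small mean indices. In dimension five it follows from conditions on the Floquet multipliers alone, and we obtain the Hofer--Zehnder conjecture there without any index assumption for all non-degenerate flows that avoid two types of closed orbits; see Theorem \ref{thm:five}. The conjectures themselves remain open, because we cannot exclude the pairs of orbits that violate our hypothesis.

Here is the idea of the proof. Let $Q_j$ be the rank of the differential from index $j+1$ to index $j$ in the rational $S^1$-equivariant complex generated by closed orbits. We show that, for a pseudo-rotation, $Q_j$ depends only on the parity of $j$ when $j\geq n-1$, and that the single inequality $Q_{n-2}\leq Q_n$ implies dynamical convexity. Now fix a large prime $p$. The $p$th iterates of the short orbits reproduce the beginning of the complex in degrees of order $p$, with the equivariant parameter replaced by the number $p$. A differential of rank $Q_{n-2}$ thus leaves behind a $p$-torsion group with at least $Q_{n-2}$ generators. This group is a quotient of the cycles in one high degree, and these have rank $Q_n$. The mean index enters because it decides in which degrees the $p$th iterates land.

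\begin{Remark}
Several ingredients are borrowed. The Smith inequality in Floer theory is due to Seidel and Shelukhin--Zhao, \cite{Se,SZ}. It was applied to the Hofer--Zehnder conjecture in \cite{Sh} and, by means of generating functions, in \cite{Al}. Its use to produce long action intervals on which the dimension of the filtered homology is constant comes from \cite{CGG1,CGG2}. The bound on the length of bars is the counterpart of a result from \cite{GS}, and the recurrence of indices goes back to \cite{LZ}. Our product is of Chas--Sullivan type, its local computation follows \cite{GH}, and its equivariant version is modeled on \cite{SW}. The numbers $Q_j$ appear in \cite{Vi} and are central to \cite{FZ}. The substitution $u\mapsto pu$ used below is familiar from the theory of cyclotomic spectra, \cite{NS}.
\end{Remark}

Section \ref{sec:results} states the results. Section \ref{sec:prelim} sets up the two finite-dimensional models that we use in place of Floer homology. In Section \ref{sec:proofs} the results are derived from three propositions, which are then proved in Sections \ref{sec:torsion}, \ref{sec:count} and \ref{sec:definite}.

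\subsection{Main results and a discussion}
\label{sec:results}

\subsubsection{Inversions and dynamical convexity}
Assume that the flow is non-degenerate, i.e., no closed orbit has a root of unity among its Floquet multipliers. We write $\CA$, $\mu$ and $\hmu$ for the action, the Conley--Zehnder index and the mean index. A prime orbit $x$ is \emph{alternating} if $\mu(x^2)-\mu(x)$ is odd. Even iterates of alternating orbits are \emph{bad}, and all other closed orbits are \emph{good}.

An \emph{inversion} is a pair of good closed orbits $y$ and $z$, prime or iterated, such that
\[
\mu(y)\in\{n-2,n-4,\dotsc\},\qquad \mu(z)\in\{n-1,n+1,\dotsc\},\qquad \hmu(z)\leq\hmu(y).
\]

A prime orbit is \emph{elliptic} if all its multipliers lie on the unit circle. Let then $e^{2\pi i\theta_1},\dotsc,e^{2\pi i\theta_{n-1}}$ be its multipliers of the first kind in the sense of Krein. A \emph{sum resonance} is a relation $\sum m_j\theta_j\in\Z$ with non-negative integers $m_j$, not all zero. We call an elliptic orbit \emph{definite} if it has no sum resonance.

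\begin{TheoremX}
\label{thm:main}
Assume that the Reeb flow on the boundary of a star-shaped domain $W\subset\R^{2n}$ is a non-degenerate pseudo-rotation. Then the flow is dynamically convex if and only if
\begin{itemize}
\item[(a)] it has no inversions.
\end{itemize}
Dynamical convexity is also equivalent to each of the following conditions:
\begin{itemize}
\item[(b)] at least one of the numbers $n-2$ and $n-1$ is not the index of a good closed orbit;
\item[(c)] some closed orbit is definite.
\end{itemize}
\end{TheoremX}

The main assertion is that (a) implies dynamical convexity; conditions (b) and (c) arise in the course of its proof. Together with \cite{CGG1,CGG3}, the theorem gives the following count.

\begin{CorollaryX}
\label{cor:count}
Assume that the Reeb flow on the boundary of a star-shaped domain $W\subset\R^{2n}$ is non-degenerate and satisfies one of the conditions {\rm (a)}, {\rm (b)}, {\rm (c)}. Then the number of prime closed orbits is either infinite or lies between $n$ and $\max\{n,2n-3\}$. It is $n$ or infinite if, in addition, $n\leq 3$, or $W$ is centrally symmetric, or there are no bad orbits.
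\end{CorollaryX}

For non-degenerate flows, the lower bound $n$ was previously known under convexity or dynamical convexity, \cite{LZ,GK}, when certain indices near zero are absent, \cite{DLLW,GGM,AM}, and when all mean indices are at least one, \cite{FZ}. Condition (a) requires none of this, and it also gives an upper bound.

\subsubsection{Conditions on the Floquet multipliers}
In dimension five, only very special orbits can take part in an inversion.

\begin{TheoremX}
\label{thm:five}
Assume that the Reeb flow on the boundary of a star-shaped domain $W\subset\R^6$ is non-degenerate and has no prime closed orbit of either of the following types:
\begin{itemize}
\item[(i)] an elliptic orbit with a sum resonance;
\item[(ii)] an orbit with two multipliers on the unit circle and two on the negative real axis.
\end{itemize}
Then the flow has exactly three or infinitely many prime closed orbits. The same is true if such orbits exist, but none of their good iterates has index $2$ and mean index less than $2$.
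\end{TheoremX}

This should be compared with \cite[Cor.\ B]{CGG3}, where the same conclusion is reached when all indices are at least $4$. Theorem \ref{thm:five} places no restriction on the indices and does not assume that an elliptic orbit exists. Its existence in the finite case is a part of what is proved. In higher dimensions, the same argument gives a step towards the existence of elliptic orbits, which is known for dynamically convex pseudo-rotations, \cite{LZ,CGG3}.

\begin{CorollaryX}
\label{cor:elliptic}
Let $n\geq3$. Every non-degenerate pseudo-rotation on the boundary of a star-shaped domain in $\R^{2n}$ has a prime closed orbit with at least four multipliers on the unit circle, counted with multiplicity, or an alternating one with two.
\end{CorollaryX}

\begin{Remark}
Linear algebra alone does not remove the exceptions in Theorem \ref{thm:five}. In the notation of \eqref{eq:iter} below, the data $h=0$, $2\theta_1+\theta_2=1$ and the data $h=e=1$, $\theta_1<1/2$ both give index $2$ and mean index less than $2$. We do not know whether a pseudo-rotation can have such orbits. Degenerate flows are not considered in this paper.
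\end{Remark}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions and the iteration formula}
From now on the flow is a non-degenerate pseudo-rotation, with prime closed orbits $x_1,\dotsc,x_r$ of actions $a_1\leq\dotsb\leq a_r$. Set $\CS=\bigcup a_i\Z$, and let $M_j$ be the number of good closed orbits of index $j$. The letter $p$ always denotes an odd prime. In Sections \ref{sec:discrete}, \ref{sec:cyclic} and \ref{sec:definite} we also use the iterates $x^k$ with $k<0$, i.e., the orbits traversed backwards; they are not counted in $M_j$.

For a prime orbit $x$, let $2e$ be the number of its multipliers on the unit circle. There are $h\in\Z$ and irrational $\theta_1,\dotsc,\theta_e\in(0,1)$ such that, for all $k\neq0$,
\begin{equation}
\label{eq:iter}
\mu(x^k)=hk+\sum_{j=1}^e\big(2\lfloor k\theta_j\rfloor+1\big),\qquad \hmu(x^k)=k\Big(h+2\sum_{j=1}^e\theta_j\Big);
\end{equation}
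see \cite[Chap.\ 8]{Lo} or \cite[Sec.\ 2.1]{CGG3}. The numbers $e^{2\pi i\theta_j}$ are the multipliers of the first kind on the unit circle. The integer $h$ is odd exactly when $x$ is alternating, i.e., when it has an odd number of multipliers in $(-1,0)$. In particular, $h$ is even when $e=n-1$. By \eqref{eq:iter}, $\mu=\hmu$ if $e=0$, and $|\mu-\hmu|<e\leq n-1$ otherwise.

\begin{Lemma}
\label{lem:definite}
An elliptic orbit is definite if and only if for every $\eps>0$ there is $k\in\N$ such that all fractional parts $\{k\theta_j\}$ are less than $\eps$. In this case, for all but finitely many primes $p$ and every $\eps>0$, such $k$ that are prime to $p$ form a subset of $\N$ with bounded gaps.
\end{Lemma}

\begin{proof}
A sum resonance makes $\sum m_j\{k\theta_j\}$ a positive integer, so the fractional parts cannot all be small. Conversely, let $\Gamma$ be the closure of $\{k\theta\}$ in $\R^{n-1}/\Z^{n-1}$. Its Lie algebra is the orthogonal complement of the lattice $\{m\mid \langle m,\theta\rangle\in\Z\}$. If there is no sum resonance, the span of this lattice, being rational, contains no non-zero vector with non-negative entries. By Gordan's alternative, the Lie algebra then contains a vector with positive entries. Finally, if $p$ does not divide the number of components of $\Gamma$, the translation by $(\theta,1)$ is minimal on $\Gamma\times\Z/p$. Hence its orbit visits every non-empty open set with bounded gaps.
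\end{proof}

\subsection{The discrete action}
\label{sec:discrete}
Let $H$ be the function on $\R^{2n}$ which is homogeneous of degree two and equals one on $\p W$. Write $w=(\xi,\eta)\in\R^n\times\R^n$, and let $\varphi^t$ be the flow of $\dot\xi=\p_\eta H$, $\dot\eta=-\p_\xi H$. It commutes with dilations and restricts to the Reeb flow on $\p W$. Since $\nabla H$ is Lipschitz, there is $s_0>0$ such that for $|s|<s_0$ the equation $(\xi',\eta')=\varphi^s(\xi,\eta)$ is equivalent to
\[
\xi'-\xi=\p_\eta f_s(\xi',\eta),\qquad \eta-\eta'=\p_\xi f_s(\xi',\eta).
\]
Here $f_s$ is $C^1$, homogeneous of degree two and smooth away from the origin. We have $f_0=0$ and, by the Hamilton--Jacobi equation, $\p_sf_s(w)\geq c_0|w|^2$ for some $c_0>0$.

A \emph{tuple} is a sequence $\sigma=(s_1,\dotsc,s_N)$ in $(-s_0,s_0)$, and its \emph{total time} is $|\sigma|=\sum s_k$. Concatenation of tuples is written multiplicatively. Following \cite{Ch}, consider on $Z_\sigma=(\R^{2n})^N$ the function
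\[
F_\sigma(w_1,\dotsc,w_N)=\sum_{k\in\Z/N}\big(\langle\eta_k,\xi_{k+1}-\xi_k\rangle-f_{s_k}(\xi_{k+1},\eta_k)\big).
\]
Its critical points are the cyclic sequences with $w_{k+1}=\varphi^{s_k}(w_k)$. For a closed set $X\subset Z$, put $\HH^*_X(Z)=\HH^*(Z,Z\setminus X;\F_p)$, and define
\[
X_\sigma=\{F_\sigma\leq0\},\qquad V_j(\sigma)=\HH^{nN-j}_{X_\sigma}(Z_\sigma).
\]
If $\sigma\leq\sigma'$ entrywise, then $X_\sigma\subset X_{\sigma'}$ and there is a \emph{continuation map} $V(\sigma)\to V(\sigma')$.

Identify $Z_{\sigma\rho}$ with $Z_\sigma\times Z_\rho$, and let $\Lambda$ be the subspace of codimension $n$ on which the first $\xi$-coordinates of the two factors agree. On $\Lambda$ we have $F_{\sigma\rho}=F_\sigma+F_\rho$, and hence $(X_\sigma\times X_\rho)\cap\Lambda\subset X_{\sigma\rho}$. Using the Thom class $[\Lambda]\in\HH^n_\Lambda(Z_{\sigma\rho})$, we define the product
\[
V(\sigma)\otimes V(\rho)\to V(\sigma\rho),\qquad v*v'=(v\times v')\cup[\Lambda].
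\]
It is associative up to sign and commutes with continuation maps. We need five properties of these groups.

\smallskip\noindent
\textbf{(V1) Transport.} If $|\sigma|\notin\CS$, then $F_\sigma$ has no critical points other than the origin. By Euler's identity, zero is then a regular value of $F_\sigma$ on the unit sphere. Thus the groups $V(\sigma)$ form a local system along any path of tuples whose total times avoid $\CS$. Products and continuation maps are defined in families, so they commute with this transport. A continuation map which crosses no point of $\CS$ is an isomorphism.

\smallskip\noindent
\textbf{(V2) Critical levels.} Let $\sigma^s$ be obtained by adding $s/N$ to each entry of $\sigma$. Since $\p_sF_{\sigma^s}<0$ away from the origin, the equation $F_{\sigma^s}(w)=0$ defines $s$ as a $C^1$ function on an open subset of the unit sphere. Its critical points at level $s$ are those of $F_{\sigma^s}$, and it is smooth near them. By Morse theory for this function, $V(\sigma)\to V(\sigma^\eps)$ is an isomorphism for small $\eps>0$. When $|\sigma|\neq0$, every orbit $x^k$ of period $|\sigma|$ gives a Morse--Bott critical circle $\gamma$. Its positive normal bundle has rank
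\begin{equation}
\label{eq:coindex}
\nu=nN-\mu(x^k)-1;
\end{equation}
see \cite{Ma} for the relation between the Morse index of $F_\sigma$ and the Conley--Zehnder index. We get an exact sequence
\begin{equation}
\label{eq:les}
\dotsb\to V(\sigma^{-\eps})\to V(\sigma)\to\bigoplus_\gamma\HH^{*-\nu}(\gamma;o)\to\dotsb,
\end{equation}
where $o$ is the orientation system of that bundle.

Suppose that all entries of $\sigma$ are equal and $N=|k|N_0$ with $N_0$ even. Then the bundle is orientable if and only if $x^k$ is good. Indeed, the cyclic shift of the variables acts on the bundle and covers the rotation of $\gamma$ by $1/N_0$ of a turn. Since $N_0$ is even, the holonomy of $o$ equals the determinant of the shift by $N_0$ on a fiber. This map has finite order, and its fixed space is the positive space of the orbit $x^{\pm1}$. By \eqref{eq:coindex}, its determinant is $(-1)^{\mu(x^k)-\mu(x)}$. Thus a good orbit contributes to \eqref{eq:les} one class in each of the degrees $\mu$ and $\mu+1$, and a bad orbit contributes nothing.

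\smallskip\noindent
\textbf{(V3) The unit.} For the tuple $(0)$ we have $F=0$, and $V((0))$ is spanned by the class $1$. Multiplication by $1$ on either side is an isomorphism. Indeed, let $(\xi',\eta')$ be the additional variable. Then
\[
F_{\sigma(0)}=F_\sigma+\langle\eta'-\eta_1,\xi_1-\xi'\rangle,
\]
where $\xi'$ is substituted for $\xi_1$ in $F_\sigma$, and $\Lambda=\{\xi_1=\xi'\}$. Hence $v\mapsto v*1$ is the usual isomorphism of stabilization by a non-degenerate quadratic form. The other side is treated in the same way.

\smallskip\noindent
\textbf{(V4) Invariance.} The graded dimension of $V(\sigma)$ and the graded ranks of continuation maps depend only on the total times. To compare two tuples, append zeros to equalize their lengths, shift them by $\eps$, and join them by a segment. We may therefore write $V_t$ for $V(\sigma)$ with $|\sigma|=t$. Let $P_t(q)$ be its Poincar\'e polynomial and $D(t)=P_t(1)$; both are right-continuous in $t$. Taking $N=1$, we see that $P_t=q^n$ for $0\leq t<a_1$ and $P_t=q^{-n}$ for $-a_1\leq t<0$.

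Suppose that $0<|\beta|<a_1$, that $g$ spans $V(\beta)$, and that the interval $[|\sigma|,|\sigma|+|\beta|]$ avoids $\CS$. Then $v\mapsto v*g$ and $v\mapsto g*v$ are isomorphisms on $V(\sigma)$. Indeed, by transport we may assume that the entries of $\beta$ are equal. Then $g$ is, up to a scalar, the continuation of a power of $1$, and (V1) and (V3) apply.

\smallskip\noindent
\textbf{(V5) Vanishing.} Fix $C>\pi/c_0$. Then the continuation map $V_t\to V_{t+C}$ is zero for all $t$. By (V3), it suffices to show that the continuation of $V((0)^N)$ to the tuple $\rho=(C/N,\dotsc,C/N)$ vanishes, where $N$ is large. We have
\[
F_\rho\leq F_{(0)^N}-(c_0C/N)|w|^2\leq F_{(0)^N}.
\]
The quadratic form $F_{(0)^N}$ has the positive eigenvalue $\sin(\pi/N)<c_0C/N$, so the form in the middle has smaller positive index. The map thus factors through a group concentrated in a different degree.

Combining this with \eqref{eq:les}, we obtain two consequences. First, $D(t)\leq D_0$ for a constant $D_0$ independent of $t$ and $p$. Second, if $t>C$ and $V_t$ is non-zero in degree $j$, then some closed orbit with action in $(t-C,t]$ has index $j$ or $j-1$.

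\subsection{Cyclic symmetry}
\label{sec:cyclic}
The group $G=\Z/p$ acts on $Z_{\alpha^p}$ by permuting the $p$ blocks cyclically. The fixed locus is $Z_\alpha$, and on it $F_{\alpha^p}=pF_\alpha$. Let $V^G(\alpha^p)$ be the Borel equivariant version of $V(\alpha^p)$. It is a module over $\HH^*(BG;\F_p)$, and we denote by $u$ the generator of $\HH^2(BG;\F_p)$. We use the following classical facts; see \cite[Chap.\ VII]{Br} and \cite[Chap.\ III]{tD}.
\begin{itemize}
\item The kernel of the restriction from $V^G(\alpha^p)$ to the fixed locus is $u$-torsion.
\item We have $D(t)\geq D(t/p)$ for all $t\in\R$. In particular, $D(t)\geq1$.
\item Call $t$ \emph{formal} if $D(t)=D(t/p)$. If $|\alpha^p|$ is formal, then $V^G(\alpha^p)$ is a free $\HH^*(BG;\F_p)$-module on a lift of a basis of $V(\alpha^p)$.
\end{itemize}

\begin{Lemma}
\label{lem:long}
There is an open interval $I\subset(0,\infty)$ such that both $D(t)$ and $D(-t)$ are constant for $t\in\bigcup_{j\geq0}p^jI$, and their sum there is the maximum of $D(t)+D(-t)$ over $(0,\infty)\setminus\CS$. In particular, all times in $\pm p^jI$ with $j\geq1$ are formal.
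\end{Lemma}

\begin{proof}
Take an interval $I$ disjoint from $\CS$ on which the maximum is attained. Neither summand can decrease under $t\mapsto pt$. Hence both keep their values on $p^jI\setminus\CS$, and on all of $p^jI$ by right-continuity.
\end{proof}

Let $w$ be a critical point of $F_\sigma$ corresponding to $x^k$. By the Morse--Bott lemma, $w$ has a neighborhood $B$ such that $\HH^*_{X_\sigma\cap B}(B)$ is one-dimensional. It is spanned by the Thom class of a submanifold of codimension $\nu$ contained in $X_\sigma$. We say that a class in $V(\sigma)$, or any equivariant lift of it, is \emph{non-zero along $x^k$} if its restriction to such a neighborhood is non-zero for every $w$ corresponding to $x^k$.

\begin{Lemma}
\label{lem:free}
Let $t\in\CS\setminus\{0\}$, and assume that all times near $t$ are formal.
\begin{itemize}
\item[(i)] If $x^k$ is a good orbit of period $t$ and $p\nmid k$, then for some $\alpha$ with $|\alpha^p|=t$ there is a class in $V^G(\alpha^p)$ which is non-zero along $x^k$.
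\item[(ii)] If $p\nmid k$ for all orbits $x^k$ of period $t$, then
\[
P_t-P_{t-\eps}=(q-q^{-1})\sum q^{\mu(y)},
\]
where the sum is over the good orbits $y$ of period $t$ and $\eps>0$ is small.
\end{itemize}
\end{Lemma}

\begin{proof}
Take $\sigma=\alpha^p$ with equal entries, and with $N$ divisible by $2p$ and by twice the multiplicity of every orbit of period $t$. Consider the equivariant version of \eqref{eq:les}. The generator of $G$ rotates the critical circle $\gamma$ of $x^k$ by $k/p$ of a turn, so the action is free when $p\nmid k$. For a good orbit, the corresponding summand is then $\HH^{*-\nu}(\gamma/G)$, which is annihilated by $u$. The connecting map vanishes on it, because $V^G(\sigma^{-\eps})$ has no $u$-torsion. In particular, the equivariant Thom class lifts to $V^G(\sigma)$, which proves (i).

In the setting of (ii), the sequence becomes short exact. The Poincar\'e series of the three terms, in our grading, are $P_{t-\eps}/(1-q^{-1})$, $P_t/(1-q^{-1})$ and $(1+q^{-1})\sum q^{\mu(y)+1}$. This gives the formula.
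\end{proof}

\subsection{The $S^1$-equivariant complex}
\label{sec:circle}
The discrete action has a product, but no circle symmetry. We therefore also use the classical saddle point reduction; see \cite{AZ} and \cite[Chaps.\ 4 and 6]{Lo}. The two models are never compared: each is used to obtain information about the numbers $M_j$.

Consider on loops $w\colon\R/\Z\to\R^{2n}$ the action $\int(\langle\eta,\dot\xi\rangle-tH(w))$, where $0<t\leq t_1$. Let $E_m$ be the space of trigonometric polynomials of degree at most $m$. If $m/t_1$ is large enough, the action has a unique critical point, a saddle, on each affine space $w+E_m^\perp$. Its critical value defines a $C^1$ function $\Phi_t$ on $E_m$. This function is homogeneous of degree two, $S^1$-invariant, and decreasing in $t$ and in $H$. Its non-zero critical points are the closed orbits of period $t$. Near them it is smooth and Morse--Bott, with positive index $\frac12\dim E_m-\mu-1$.

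Let $R=\Z_{(p)}$ be the ring of integers localized at $p$. Denote by $K_t$ the $S^1$-equivariant cochain complex of the pair $(E_m,\{\Phi_t>0\})$ over $R$, with the cohomological degree $i$ relabeled as $\frac12\dim E_m-i$. This is a complex of $R[u]$-modules, where the generator $u$ of $\HH^2(BS^1;R)$ now has degree $-2$. The quotient $K_t/u$, taken in the derived sense, computes the non-equivariant cohomology. The complexes $K_t$ form a filtration of $K=K_{t_1}$ by the action.

\smallskip\noindent
\textbf{(K1) Generators.} For small $t$, the complex $K_t$ is equivalent to $R[u]$, with the generator in degree $n$. By equivariant Morse theory, a good orbit $y=x^k$ contributes $\HH^*(B\Z/k;R)=R[u]/(ku)$, generated in degree $\mu(y)+1$. A bad orbit contributes nothing, since $2$ is invertible. Thus $K$ is equivalent, as a filtered complex, to a free $R[u]$-complex. The latter has one generator of degree $n$, and two generators $\check y$ and $\hat y$ of degrees $\mu(y)$ and $\mu(y)+1$ for each good orbit $y$. Modulo generators of smaller action,
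\[
d\check y=ku\,\hat y,\qquad d\hat y=0.
\]

\smallskip\noindent
\textbf{(K2) Localization.} Let $K'$ be the complex defined by $(pm,pt_1)$ in place of $(m,t_1)$. For a free $R[u]$-complex $L$, put
\[
\overline L=L\otimes_{R[u]}R[u,u^{-1}],\qquad\text{where the left $u$ acts as $pu$.}
\]
This is the $2$-periodic complex obtained by substituting the number $p$ for $u$ in the differential of $L$. Then
\begin{equation}
\label{eq:loc}
K'_{pt}[u^{-1}]\simeq\overline{K_t},
\end{equation}
compatibly with the filtrations, and the contribution of $y^p$ corresponds to that of $y$.

Indeed, iteration of loops identifies $(E_m,\{\Phi_t>0\})$ with the $\Z/p$-fixed part of $(E_{pm},\{\Phi_{pt}>0\})$. All other points have finite isotropy groups of order prime to $p$. Hence restriction to the fixed part becomes a quasi-isomorphism after inverting $u$. The circle acts on the fixed part through its $p$-fold covering, which pulls $u$ back to $pu$. By the Eilenberg--Moore theorem, the equivariant cochain complex of the fixed part is the base change of $K_t$ along $u\mapsto pu$. The resulting shift of degrees is even and is absorbed by the periodicity.

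\smallskip\noindent
\textbf{(K3) Morse relations.} Assume that all mean indices are positive. Then there is $\kappa_0>0$, independent of $p$, such that for all large $t$, and $m/t$ large enough,
\begin{equation}
\label{eq:stable}
\HH_j(K_t)\to\HH_j(K_t[u^{-1}])\ \text{ is an isomorphism for } j\leq\kappa_0t.
\end{equation}
To see this, choose a multiple $H_0$ of $|w|^2$ and a constant $c$ with $H\leq H_0\leq cH$. The map $\HH(K_t/u)\to\HH(K_{ct}/u)$ factors through the group of $tH_0$, which is concentrated in a single degree growing linearly with $t$. The indices of the orbits of action greater than $t$ also grow at least linearly. So in a linearly growing range of degrees this map is both zero and injective. Thus $\HH(K_t/u)$ vanishes there, and $u$ acts bijectively on $\HH(K_t)$.

Over $\Q$, the contributions of the orbits are $u$-torsion, and so $\HH(K_t[u^{-1}]\otimes\Q)=\Q[u,u^{-1}]$. Therefore, in the range \eqref{eq:stable}, the persistence module $\HH(K_t\otimes\Q)$ starts with one class in each of the degrees $n,n-2,\dotsc$ and ends with one class in each degree congruent to $n$ modulo $2$. Each good orbit of index $j$ either begins a bar of degree $j+1$ or ends a bar of degree $j$. Denoting by $Q_j\geq0$ the number of finite bars of degree $j+1$, we recover the relations of \cite{Vi}:
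\begin{equation}
\label{eq:morse}
M_j=\beta_j+Q_j+Q_{j-1},\qquad
\beta_j=\begin{cases}1&\text{if } j\in\{n+1,n+3,\dotsc\},\\0&\text{otherwise.}\end{cases}
\end{equation}
Since $M_j=0$ for $j\leq1-n$, these relations determine $Q_j$ recursively. In particular, $Q_j$ does not depend on $p$, $m$ or $t_1$, as long as $j$ is well inside the range \eqref{eq:stable}.

\section{Proofs of the main results}
\label{sec:proofs}

The proofs rest on three propositions, each concerning a non-degenerate pseudo-rotation.

\begin{Proposition}
\label{prop:count}
All mean indices are positive, and $M_{j+2}=M_j$ for all $j\geq n$. If $M_{n+1}>M_{n-1}$, then some closed orbit is definite.
\end{Proposition}

Negative mean indices were excluded in \cite[Thm.\ B]{CGG2}; the proof below also covers mean index zero. By the proposition, the numbers $Q_j$ are defined. The next statement is the key new step.

\begin{Proposition}
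\label{prop:torsion}
If there are no inversions, then $Q_{n-2}\leq Q_j$ for some $j\geq n$ with $j\equiv n\pmod 2$.
\end{Proposition}

\begin{Proposition}
\label{prop:definite}
If some closed orbit is definite, then the flow is dynamically convex.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A dynamically convex flow has no orbits of index at most $n$, so it satisfies (a) and (b). By Proposition \ref{prop:definite}, (c) implies dynamical convexity. It remains to derive (c) from (a) and from (b).

For $j\geq n$ we have $M_{j+2}=M_j$ and $\beta_{j+2}=\beta_j$. Hence, by \eqref{eq:morse},
\[
Q_{j+2}-Q_j=-(Q_{j+1}-Q_{j-1}).
\]
The sequences $Q_{n-1},Q_{n+1},\dotsc$ and $Q_n,Q_{n+2},\dotsc$ are thus arithmetic progressions with opposite differences. Being non-negative, both are constant. Using \eqref{eq:morse} once more, we get
\[
M_{n+1}-M_{n-1}=1+Q_n-Q_{n-2}.
\]
Under condition (a), Proposition \ref{prop:torsion} gives $Q_{n-2}\leq Q_n$. Under condition (b), we have $Q_{n-2}\leq\min\{M_{n-2},M_{n-1}\}=0$. In both cases $M_{n+1}>M_{n-1}$, and Proposition \ref{prop:count} yields (c).
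\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
If the number of prime orbits is finite, the flow is dynamically convex by Theorem \ref{thm:main}. A non-degenerate dynamically convex pseudo-rotation has exactly $n$ non-alternating prime orbits, \cite[Thm.\ A]{CGG1}, and at most $\max\{0,n-3\}$ alternating ones, \cite[Thm.\ A]{CGG3}. It has no alternating orbits when $W$ is centrally symmetric, \cite[Thm.\ B]{CGG1}, or when there are no bad orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
We may assume that the flow is a pseudo-rotation. By Corollary \ref{cor:count}, it suffices to treat the case where (a) and (c) both fail. Let $(y,z)$ be an inversion. The index of $y$ is odd and at most $1$. Orbits with $e=2$ have even index, so $e\leq1$ for $y$, and $\hmu(y)<2$. Hence $\hmu(z)<2$. Since $\mu(z)\geq 2$ is even and $\mu(z)-\hmu(z)<2$, we conclude that $\mu(z)=2$ and that $e\geq1$ for $z$.

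Write $z=x^k$ with $x$ prime. If $e=2$, then $x$ is elliptic and not definite, i.e., of type (i). If $e=1$, then $hk$ is odd by \eqref{eq:iter}, so $x$ is alternating, i.e., of type (ii). Both cases are excluded by the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
Assume the contrary. Then every prime orbit has $e=0$, or else $e=1$ and $h$ even. By \eqref{eq:iter}, orbits of even index have $\mu=\hmu$, and all other orbits have $|\mu-\hmu|<1$. One orbit in an inversion has even index, and $\mu(z)\geq\mu(y)+1$, so we would have $\hmu(z)>\hmu(y)$. Thus there are no inversions. By Theorem \ref{thm:main}, some orbit is definite and has $e=n-1\geq2$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:torsion}}
\label{sec:torsion}

We may assume that $M_{n-2}>0$, for otherwise $Q_{n-2}=0$. Mean indices are positive and only finitely many of them lie below any bound. Since there are no inversions, we can find $\tau>0$ such that, for good orbits,
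\begin{equation}
\label{eq:tau}
\begin{aligned}
\hmu(y)&<\tau\quad\text{when }\mu(y)\in\{n-2,n-4,\dotsc\},\\
\hmu(z)&>\tau\quad\text{when }\mu(z)\in\{n-1,n+1,\dotsc\}.
\end{aligned}
\end{equation}
Fix $t_1\notin\CS$ so large that \eqref{eq:stable} holds for $t\geq t_1$, that $\kappa_0t_1>\tau+n+3$, and that all orbits of index at most $n$ have action less than $t_1$. Next, take a large prime $p>t_1/a_1$ and an integer $J\equiv n-1\pmod 2$ with $|J-p\tau|\leq1$. Since $|\mu-\hmu|<n-1$, for large $p$ the orbits $y$ and $z$ in \eqref{eq:tau} satisfy
\begin{equation}
\label{eq:J}
\mu(y^p)+1<J<\mu(z^p).
\end{equation}
Moreover, $J>n$ and $J+3<\kappa_0pt_1$. We will estimate from both sides the number of generators of one finite $R$-module, and obtain $Q_{n-2}\leq Q_{J-1}$.

\subsection{The low part of the complex}
We use the free model of $K$ from (K1). All multiplicities $k$ that occur in it are less than $p$, and hence are units in $R$. Call an orbit \emph{low} if its index is at most $n-2$, and \emph{high} otherwise.

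\begin{Lemma}
\label{lem:low}
After a change of basis that adds to each generator only terms of smaller action, the generator of degree $n$ and the generators of the low orbits span a subcomplex $K^-\subset K$. The rank of $\HH_{n-1}(K^-)$ is $Q_{n-2}$.
\end{Lemma}

\begin{proof}
We argue by induction on the action. Let $y$ be low. Write $d\check y=ku\,\hat y+v+v^-$, where $v$ is a combination of generators of shorter high orbits and $v^-$ lies in the part of $K^-$ already constructed. The degree of $v$ is at most $n-3$, whereas the generators of high orbits have degree at least $n-1$. Hence $v=uv'$. Replacing $\hat y$ by $\hat y+v'/k$, we get $d\check y=ku\,\hat y+v^-$. Then $d^2=0$ gives $ku\,d\hat y\in K^-$, and so $d\hat y\in K^-$.

Each high orbit contributes to homology only in the degree $\mu+1\geq n$. Thus $K^-$ and $K$ have the same rational barcode in degrees at most $n-2$. It follows that $Q_{n-3}$ of the $M_{n-2}$ orbits of index $n-2$ end a bar of $K^-$. The remaining $Q_{n-2}$ begin bars of degree $n-1$, and no orbit of $K^-$ can end these bars.
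\end{proof}

\begin{Lemma}
\label{lem:lower}
The $R$-module $\HH_J(\overline{K^-})$ requires at least $Q_{n-2}$ generators.
\end{Lemma}

\begin{proof}
Let $U$ be the direct sum of the groups $\HH_j(K^-)$ over $j\equiv n-1\pmod2$. This is an $R[u]$-module with no elements of degree greater than $n-1$. The complex $\overline{K^-}$ is the cokernel of the injective map $u-p$ on $K^-$, regarded as a $\Z/2$-graded complex. By the long exact sequence, $U/(u-p)U$ embeds into $\HH_J(\overline{K^-})$. Projection to the top degree maps $U/(u-p)U$ onto $\HH_{n-1}(K^-)\otimes\F_p$, whose dimension is at least $Q_{n-2}$ by Lemma \ref{lem:low}. It remains to note that, over a principal ideal domain, a submodule never requires more generators than the module.
\end{proof}

\subsection{The same group in a high degree}
Set $K^+=K/K^-$. By \eqref{eq:loc}, we have a map of filtered complexes
\[
K'\to K'[u^{-1}]\simeq\overline K\to\overline{K^+},
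\]
where the filtration of the last two terms is rescaled by $p$. Let $Y$ be its homotopy fiber, i.e., its cone shifted by one. By \eqref{eq:stable}, the first map is an isomorphism on homology in degrees at most $J+1$. The five lemma then gives
\begin{equation}
\label{eq:fiber}
\HH_J(Y)\cong\HH_J(\overline{K^-}).
\end{equation}
The homology of every graded piece of $\overline{K^+}$ is $p$-torsion. Hence $Y$ and $K'$ have the same rational barcode. In particular, exactly $Q_{J-1}$ bars of degree $J$ begin in $Y$, since all bars of this parity are finite.

\begin{Lemma}
\label{lem:pieces}
In degree $J$, the homology of every graded piece of $Y$ is torsion-free.
\end{Lemma}

\begin{proof}
The first graded piece is $R[u]$. The others are direct sums over good orbits. An orbit of multiplicity prime to $p$ contributes one copy of $R$ and nothing else. Every other good orbit has the form $y^p$, where $y$ is good, has action at most $t_1$, and has multiplicity prime to $p$. Put $\ell=\mu(y^p)+1$ and note that $\ell\equiv\mu(y)+1\pmod 2$.

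If $y$ is low, then $y^p$ contributes $R[u]/(pu)$. This is $R$ in degree $\ell$ and $\F_p$ in the degrees $\ell-2,\ell-4,\dotsc$. Torsion in degree $J$ would require $\mu(y)\equiv n\pmod2$ and $\ell>J$, contrary to \eqref{eq:J}.

If $y$ is high, then $y^p$ contributes the fiber of the localization map
\[
R[u]/(pu)\to\F_p[u,u^{-1}].
\]
The homology of this fiber is $R$ in degree $\ell$ and $\F_p$ in the degrees $\ell+1,\ell+3,\dotsc$. Torsion in degree $J$ would require $\mu(y)\equiv n-1\pmod2$ and $\ell<J$, again contrary to \eqref{eq:J}.
\end{proof}

Now regard $Y$ just as a filtered complex over the principal ideal domain $R$. It is equivalent to a filtered free complex whose graded pieces are sums of elementary complexes: one copy of $R$ in degree $j$ for each free summand of the homology of the piece in degree $j$, and a complex $R\xrightarrow{p}R$ in degrees $j+1$ and $j$ for each torsion summand in degree $j$. In this model, when we pass a level, the rank of the module of cycles of degree $J$ grows by the number of rational bars of degree $J$ beginning there plus the number of torsion summands in degree $J$. By Lemma \ref{lem:pieces}, the second term is zero. So the cycles of degree $J$ form a free module of rank $Q_{J-1}$, and $\HH_J(Y)$ is generated by $Q_{J-1}$ elements.

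Together with \eqref{eq:fiber} and Lemma \ref{lem:lower}, this gives $Q_{n-2}\leq Q_{J-1}$. Since $J-1\geq n$ and $J-1\equiv n\pmod2$, the proposition is proved. \qed

\section{Proof of Proposition \ref{prop:count}}
\label{sec:count}

\subsection{The homology near a recurrence time}
Call $\hmu/\CA$ the \emph{slope} of an orbit, and let $\kappa_i$ be the slope of $x_i$. Put $B=n+C\max|\kappa_i|$. By (V5), for $s>C$ every degree of $V_s$ lies within $B$ of $\kappa s$ for some slope $\kappa$. For large $s$ these ranges are far apart, and accordingly $P_s=\sum_\kappa P^\kappa_s$.

Fix $L>0$ outside $\CS$, a prime $p>(L+C)/a_1+1$, and a small $\eps>0$. Denote by $\theta_{ij}$ the numbers in \eqref{eq:iter} for the orbit $x_i$. Consider the times $T$ for which there are integers $k_i$, divisible by $2p$, such that $|k_ia_i-T|<\eps$ and every $k_i\theta_{ij}$ is within $\eps$ of an integer. By the almost periodicity of linear flows on tori, these times form a set with bounded gaps. By Lemma \ref{lem:long}, we can choose such a $T$, as large as we wish, so that all times in $[T,T+L+1]$ are formal.

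If $\eps$ is small enough, \eqref{eq:iter} provides integers $d_i$ with $|d_i-\kappa_iT|<1/2$ such that
\begin{equation}
\label{eq:rec}
\mu(x_i^{k_i+m})=d_i+\mu(x_i^m)\quad\text{for }0<|m|<p,\qquad
\mu(x_i^{k_i})=d_i+\sum_j\pm1.
\end{equation}
In the last sum, the sign is plus when $k_i\theta_{ij}$ lies slightly above an integer. The number $d_i$ depends only on the slope $\kappa=\kappa_i$, and we denote it by $d_\kappa$.

The orbits with action in $(T+\eps,T+L]$ are the iterates $x_i^{k_i+m}$ with $0<ma_i<L$. Their multiplicities are prime to $p$, and $x_i^{k_i+m}$ is good exactly when $x_i^m$ is. Applying Lemma \ref{lem:free}(ii) at each level and separating the slopes by degree, we obtain
\begin{equation}
\label{eq:poly}
P^\kappa_{T+L}-P^\kappa_{T+\eps}=(q-q^{-1})\,q^{d_\kappa}\sum q^{\mu(y)},
\end{equation}
where the sum is over the good orbits $y$ of slope $\kappa$ and action less than $L$.

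\subsection{Comparing coefficients}
Suppose first that some slope $\kappa=\kappa_i$ is non-positive. By \eqref{eq:poly}, the two polynomials on the left have the same value at $q=1$, and this value is at most $D_0$. Their exponents lie within $B$ of $\kappa(T+L)$ and of $\kappa(T+\eps)$, respectively. So the derivative of the left-hand side at $q=1$ is at most $2BD_0$. The derivative of the right-hand side is twice the number of terms in the sum. It is at least $L/a_i-1$, because all odd iterates of $x_i$ are good. For large $L$ this is a contradiction. Thus all mean indices are positive.

Next, fix $j\geq n$. Take $L$ so large that all orbits of index at most $j+1$ have action less than $L$, and that $\kappa L>B+j+1$ for every slope $\kappa$. Then $P^\kappa_{T+L}$ has no term of degree $d_\kappa+j$. By \eqref{eq:poly}, the coefficient of $q^{d_\kappa+j}$ in $P^\kappa_{T+\eps}$ equals
\[
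M^\kappa_{j+1}-M^\kappa_{j-1},
\]
where $M_j^\kappa$ counts the good orbits of index $j$ and slope $\kappa$.

If this coefficient is not zero, then by (V5) some orbit $x_i^{k_i+m}$ of slope $\kappa$, with $-p<m\leq0$, has index at least $d_\kappa+j-1$. For $m<0$, its index is less than $d_\kappa+n-1$, by \eqref{eq:rec} and since $\hmu(x_i^m)<0$. For $m=0$, its index is at most $d_\kappa+n-1$, with equality only if $x_i$ is elliptic and all $\{k_i\theta_{ij}\}$ are less than $\eps$.

Consequently, the coefficient vanishes for $j>n$. Summing over $\kappa$ gives $M_{j+1}=M_{j-1}$ for $j>n$. If $M_{n+1}>M_{n-1}$, then the coefficient for $j=n$ is non-zero for some $\kappa$. So for every small $\eps$ some $x_i$ is elliptic with all $\{k_i\theta_{ij}\}<\eps$. One $i$ occurs for a sequence $\eps\to0$, and that orbit is definite by Lemma \ref{lem:definite}. \qed

\section{Proof of Proposition \ref{prop:definite}}
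\label{sec:definite}

Let $x$ be a definite prime orbit, of action $A$. All its iterates are good. We will show that $D(t)=1$ for all $t$ when $p$ is large, by writing the generator of the homology at a small positive time as a product of classes at large positive and large negative times.

\subsection{An equivariant product}
For tuples $\alpha$ and $\rho$, identify $Z_{(\alpha\rho)^p}$ with $Z_{\alpha^p}\times(Z_\rho)^p$. Let $\Lambda_p$ be the subspace of codimension $np$ on which the first $\xi$-coordinate of each $\rho$-block equals that of the next $\alpha$-block. This subspace is $G$-invariant. On it, $F_{(\alpha\rho)^p}$ is the sum of $F_{\alpha^p}$ and $p$ copies of $F_\rho$. For $b\in V^G(\alpha^p)$ and a homogeneous class $c\in V(\rho)$, set
\[
b\star c=(b\times c^{\times p})\cup[\Lambda_p]\in V^G\big((\alpha\rho)^p\big).
\]
Here $c^{\times p}$ is Steenrod's equivariant external power and $[\Lambda_p]$ is the equivariant Thom class. The map $b\mapsto b\star c$ commutes with $u$.

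\begin{Lemma}
\label{lem:fixed}
If $b\star c$ is not $u$-torsion, then the product $V(\alpha)\otimes V(\rho)\to V(\alpha\rho)$ is not identically zero.
\end{Lemma}

\begin{proof}
The fixed locus is $Z_\alpha\times Z_\rho$, and it meets $\Lambda_p$ in $\Lambda$. By the Thom isomorphism, $[\Lambda_p]$ restricts to an $\HH^*(BG)$-multiple of $[\Lambda]$. The classes $b$ and $c^{\times p}$ restrict to elements of $\HH^*(BG)\otimes V(\alpha)$ and $\HH^*(BG)\otimes V(\rho)$. If the product $*$ were zero, $b\star c$ would restrict to zero and hence be $u$-torsion.
\end{proof}

\begin{Lemma}
\label{lem:local}
Let $|\alpha^p|=lA$ and $|\rho|=kA$, where $l$, $k$ and $l+pk$ are non-zero. Assume that
\begin{equation}
\label{eq:additive}
\mu(x^{l+pk})=\mu(x^l)+p\big(\mu(x^k)-n+1\big).
\end{equation}
If $b$ is non-zero along $x^l$ and $c$ is non-zero along $x^k$, then $b\star c$ is non-zero along $x^{l+pk}$.
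\end{Lemma}

\begin{proof}
The statement concerns only the underlying non-equivariant classes. Let $w$ be a critical point of $F=F_{(\alpha\rho)^p}$ corresponding to $x^{l+pk}$. Each $\rho$-block of $w$ closes up. Hence $w\in\Lambda_p$, and $w$ splits into a critical point of $F_{\alpha^p}$ on $x^l$ and $p$ critical points of $F_\rho$ on $x^k$. Near $w$, the class $b\times c^{\times p}$ is a non-zero multiple of the Thom class of a product $\Pi$ of submanifolds on which these functions are non-positive. By \eqref{eq:coindex} and \eqref{eq:additive}, the positive index of $F$ at $w$ is
\[
\nu=\operatorname{codim}\Pi+np.
\]

The Hessian of $F$ is non-positive on $T_w\Pi\cap\Lambda_p$, so this subspace has codimension at least $\nu$. Thus $\Pi$ is transverse to $\Lambda_p$. Near $w$, the class $b\star c$ is then a non-zero multiple of the Thom class of $\Pi\cap\Lambda_p$. Take a small $\nu$-dimensional disk through $w$ tangent to a positive subspace of the Hessian. It meets $\{F\leq0\}$ only at $w$, and it is transverse to $\Pi\cap\Lambda_p$. Hence $b\star c$ restricts non-trivially to this disk relative to the complement of $w$.
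\end{proof}

\subsection{Factoring the unit}
Choose a prime $p>a_r/a_1$, outside the exceptional set of Lemma \ref{lem:definite}, such that
\[
\delta:=A/p<a_1/(2r+2).
\]
Let $I$ be as in Lemma \ref{lem:long}. By Lemma \ref{lem:definite}, there is $k\in\N$ prime to $p$ such that
\[
p\{k\theta_j\}<\min\{\theta_j,1-\theta_j\}\quad\text{for all }j,
\]
and such that, for $T=kA$, the interval $[T-a_1,T+a_1]$ is contained in $p^iI$ for some $i\geq1$. By \eqref{eq:iter}, condition \eqref{eq:additive} holds for $l=1-pk$ and for $l=1$. All times near $T$ and near $A\pm pT=\pm p(T\pm\delta)$ are formal.

Lemma \ref{lem:free}(i) gives two classes. The first is a homogeneous class $c\in V(\rho)$, with $|\rho|=T$, which is non-zero along $x^k$. The second is $b\in V^G(\alpha^p)$, with $|\alpha|=\delta-T$, which is non-zero along $x^{1-pk}$. Applying Lemma \ref{lem:local} twice, we see that $(b\star c)\star c$ is non-zero along $x^{1+pk}$. In particular, it is not zero. It lives at the formal time $A+pT$, so it is not $u$-torsion. Hence neither is $b\star c$.

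The space $V(\alpha\rho)$ has total time $\delta$ and is one-dimensional. By Lemma \ref{lem:fixed}, it is spanned by a product
\[
g=c'*c'',\qquad c'\in V(\alpha),\quad c''\in V(\rho).
\]

\subsection{Completion of the proof}
An open interval of length $a_1/2$ contains at most $r$ points of $\CS$. Hence it contains a segment $[t,t+\delta]$ disjoint from $\CS$.

Take such a segment in $(T,T+a_1/2)$. By (V4), the map $v\mapsto v*c'*c''$ is an isomorphism on $V_t$. So $v\mapsto v*c'$ embeds $V_t$ into $V_{t+\delta-T}$. The latter space is one-dimensional, because $0<t+\delta-T<a_1$. Similarly, take such a segment in $(-T,-T+a_1/2)$. Then $v\mapsto c'*c''*v$ is an isomorphism, and $v\mapsto c''*v$ embeds $V_t$ into the one-dimensional space $V_{t+T}$. By Lemma \ref{lem:long}, we conclude that $D(t)+D(-t)\leq2$ for all $t\notin\CS$. Since $D\geq1$ and $D$ is right-continuous, $D(t)=1$ for all $t$.

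In particular, all times are formal, and $P_t=q^{j(t)}$ with $j(0)=n$. All orbits of action at most $a_r$ have multiplicity less than $p$, so Lemma \ref{lem:free}(ii) applies at every level $t\in(0,a_r]$:
\[
q^{j(t)}-q^{j(t-\eps)}=(q-q^{-1})\sum q^{\mu(y)}.
\]
If the sum is not empty, comparison of the lowest and the highest terms shows that the smallest index in it is $j(t-\eps)+1$ and that $j(t)>j(t-\eps)$. By induction on the level, every good orbit of action at most $a_r$ has index at least $n+1$.

This applies to all prime orbits. In the notation of \eqref{eq:iter}, a prime orbit then has $h+e\geq n+1$, and so $h>0$. Therefore, its $k$th iterate has index at least $hk+e\geq n+1$, and the flow is dynamically convex. \qed

\end{document}
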